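\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Csf}{\mathsf{C}}
\newcommand{\Vsf}{\mathsf{V}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Multistage Guessing Decoding Attains the Channel Dispersion with Complexity $2^{n^{o(1)}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noise guessing and other implementations of maximum likelihood decoding support the largest rate possible at a given error probability, but they use exponentially many operations. The best low-complexity codes have a gap to capacity of order $n^{-1/2+\alpha}$ at block-length $n$, and so miss the optimal second-order term. We prove that, on every discrete memoryless channel with positive dispersion and for every error probability, the optimal second-order term is attained with its exact constant by codes whose encoder runs in polynomial time and whose decoder uses $2^{n^{o(1)}}$ operations in the worst case. The decoder guesses in many small stages. Decoding in stages ordinarily costs a constant factor in the second-order term, since each stage needs its own safety margin. We remove this loss with linear maps that split the information density of a block into parts that fluctuate almost in unison. These maps come from treating causal random hashing as a queue, and from a tree of queues that are rarely congested.
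\end{abstract}

\section{Introduction}

A guessing decoder lists the possible explanations of a received word from the most likely to the least, and stops at the first that agrees with the code~\cite{duffy}. It loses nothing in reliability, and its cost is the number of guesses. For random codes on additive channels, Miyamoto, Combes and Yang~\cite{mcy} determined the exponents of the error probability and of this cost, for deterministic and randomised guessing under general metrics. Their optimal complexity exponent is positive at all rates up to capacity, where it equals the entropy of the noise. This raises a basic question. If the code may be designed for the decoder, how much computation does optimal performance require?

We ask this at the largest rate compatible with a given error probability $\varepsilon$. On a discrete memoryless channel (DMC) with capacity $\Csf$ and dispersion $\Vsf>0$, the largest code size at block-length $n$ satisfies~\cite{strassen,hayashi,ppv,tt}
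\begin{equation}\label{eq:normal}
\log M^\star(n,\varepsilon)=n\Csf+\sqrt{n\Vsf}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),
\end{equation}
where $\Phi$ is the standard normal distribution function. This is the usual benchmark for practical codes. Guessing decoders attain it with exponentially many guesses~\cite{tj}, and Gaussian elimination attains it on erasure channels.

For other channels, the known low-complexity codes fall short of~\eqref{eq:normal}. Polar codes~\cite{arikan} have a gap to capacity polynomial in $1/n$~\cite{hau,gx}. With large kernels the gap becomes $n^{-1/2+\alpha}$ for any $\alpha>0$, on erasure channels~\cite{fhmv}, on binary-input symmetric channels~\cite{gry} and on all DMCs~\cite{wd}. These results give neither the order $n^{-1/2}$ nor the constant. Polarisation-adjusted convolutional codes come close to~\eqref{eq:normal} in simulations at short lengths~\cite{pac}. Recent algorithms for list decoding up to capacity~\cite{bcpzz,ldpc} concern a fixed gap. To our knowledge, no published result attains~\eqref{eq:normal} with fewer than $2^{\sqrt n}$ operations, even on the binary symmetric channel.

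Our main result (Theorem~\ref{thm:main}) is that~\eqref{eq:normal} can be attained on every DMC with $\Vsf>0$, for every $\varepsilon\in(0,1)$, with $2^{n^{o(1)}}$ decoding operations in the worst case. We do not reach polynomial time.

The obstacle is easy to describe. When a word is recovered in stages, the uncertainty met in each stage is random. The stage needs as many parity checks as the mean of this uncertainty, plus a margin proportional to its standard deviation. The margins add up to that of the whole block only if all stages fluctuate in unison. Splitting a block with a random matrix multiplies the sum of the standard deviations by about $1.61$, and recursion compounds the loss. We construct splittings for which the factor is arbitrarily close to one (Theorem~\ref{thm:network}). They are also regular enough for polynomially many stages to be controlled at once, without the factor $\sqrt{\log n}$ that a union bound would cost.

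Several ingredients are known. Multistage decoding goes back to~\cite{ih}, and our recursion has the shape of polar coding with large kernels~\cite{arikan,gry,wd}. Causal random hashing is used in streaming source coding~\cite{dcs}, and the queue recursion is Lindley's~\cite{lindley}. We also use Gallager's mapping for non-uniform inputs~\cite{gallager} and chaining~\cite{dudley}. The new ingredient is the tree of queues and its analysis.

Section~\ref{sec:prelim} sets up the problem and relates hashing to queueing. Section~\ref{sec:split} states the splitting theorem, Section~\ref{sec:codes} builds the codes, and Section~\ref{sec:conc} concludes. The proofs are in the appendices, the first of which records the standard tools.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\log$ and $\ln$ for binary and natural logarithms, $[T]\coloneqq\{1,\dots,T\}$ and $[y]_+\coloneqq\max\{y,0\}$. For a random variable, $\|Z\|_j\coloneqq(\E|Z|^j)^{1/j}$ and $\|Z\|\coloneqq\|Z\|_2$. Throughout,
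\[
\ell\coloneqq\lceil\log n\rceil,\qquad K\coloneqq\lceil2^{\sqrt\ell}\rceil .
\]
Every fixed positive power of $K$ is $n^{o(1)}$ and outgrows every power of $\ell$. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. Unless stated otherwise, asymptotic notation refers to $n\to\infty$, with the channel, $\varepsilon$ and two design parameters $r,z$ fixed.

Let $T$ be a power of two. A \emph{field} is a family $\xi=(\xi_\tv)_{\tv\in[T]^j}$ of random variables. We write $\avg$ for the average over $\tv$, and $\tn{\xi}^2\coloneqq\avg\|\xi_\tv\|^2$. For $0\le m\le\log T$, cutting each axis into $2^m$ equal intervals gives the \emph{cubes of order $m$}. The operator $P_m$ replaces $\xi_\tv$ by the average of $\xi$ over the cube that contains $\tv$. It is an orthogonal projection for $\tn{\cdot}$.

\subsection{Problem Setup}

Let $W$ be a channel with finite alphabets and capacity $\Csf$. For an input distribution, let $i(X;Y)\coloneqq\log\big(W(Y|X)/P_Y(Y)\big)$. The dispersion $\Vsf$ is the minimum of $\Var i(X;Y)$ over capacity-achieving inputs if $\varepsilon<1/2$, and the maximum otherwise. The error probability is averaged over uniform messages. Complexity is the worst-case number of arithmetic and logical operations, given a description of the code. Our descriptions have size polynomial in $n$.

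\subsection{Decoding by Guessing}

A \emph{source of width $w$} is a pair $(U,S)$, where $U\in\F_2^w$ and $S$ is finite-valued side information. Its \emph{density} is $\imath(U|S)\coloneqq-\log P(U|S)$, whose mean is $H(U|S)$. Since $U$ takes at most $2^w$ values,
\begin{equation}\label{eq:count}
\Pbb\big(\imath(U|S)>w+y\big)\le2^{-y}.
\end{equation}
The \emph{truncated density} is $J\coloneqq\min\{\imath(U|S),2w\}$. If $w\ge\ell^2$, it differs from the density with negligible probability.

A \emph{random parity} of $U$ is its inner product with a uniform vector known to the decoder. Given $S$ and $m$ independent random parities, the guessing decoder tests candidates in decreasing order of $P(\cdot|S)$ until the parities match. At most $2^{\imath(U|S)}$ candidates are as likely as $U$ or more, so
\begin{equation}\label{eq:guess}
\Pbb\big(\text{wrong output and }\imath(U|S)\le m-y\big)\le2^{-y}.
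\end{equation}

\subsection{Interlude: Hashing as Queueing}

A \emph{flow} is a vector $(f_1,\dots,f_T)$ of non-negative numbers, one for each \emph{slot}. Its partial sums are $F_t$, with $F_0=0$. A \emph{server} acts on the slots $a<t\le b$ and has \emph{services} $c_t\ge0$. Its backlog is
\[
Q_a=0,\qquad Q_t=[Q_{t-1}+f_t-c_t]_+ .
\]
It outputs $f_t+Q_{t-1}-Q_t$ in these slots. If $b<T$, it adds $Q_b$ to slot $b+1$. Other slots are unchanged. For $a<t\le b$ the output has partial sum
\begin{equation}\label{eq:minplus}
\min_{a\le s\le t}\,\big(F_s+c_{s+1}+\dots+c_t\big),
\end{equation}
and for other $t$ it has partial sum $F_t$.

The flow of a sequence of binary vectors $U_1,\dots,U_T$ with side information $S$ is $f_t\coloneqq\imath(U_t|S,U_{<t})$. Concatenating independent sequences slot by slot adds their flows. Hashing passes a flow through a server.

\begin{lemma}[Hashing as queueing]\label{lem:hash}
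Let $T\le n$ and take a server with integer services. For $a<t\le b$, let $V_t$ consist of $c_t$ new random parities of $U_{\le t}$. Let $V_{b+1}\coloneqq U_{\le b+1}$ if $b<T$, and $V_t\coloneqq U_t$ in the other slots. Except with negligible probability, every partial sum of the flow of $V_1,\dots,V_T$ is within $\ell^2$ of the corresponding partial sum of the server's output.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hash}.
\end{IEEEproof}

\section{Splitting the Information Density}\label{sec:split}

A \emph{network} of depth $k$ is a complete $K$-ary tree with $N\coloneqq K^k$ leaves. Leaf $i$ emits the flow $(h_i,0,\dots,0)$. Every other node adds the flows of its children and passes the sum through a server, which depends only on the level of the node.

For $\gv\in\R^N$, let $f_t(\gv)$ be the output of the root in slot $t$ when $h_i$ is $\ell+g_i$ clipped to $[0,2\ell]$. By~\eqref{eq:minplus}, each partial sum $F_t(\gv)$ is $1$-Lipschitz in each $g_i$. For standard Gaussian $\gv$, define
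\[
\zeta_t(\gv)\coloneqq\frac{T}{\sqrt N}\big(f_t(\gv)-\E f_t\big),\qquad
\bar g\coloneqq\frac1{\sqrt N}\sum_{i=1}^Ng_i .
\]

\begin{theorem}[Splitting in unison]\label{thm:network}
There is an absolute constant $C_0\ge1$ with the following property. For every sufficiently large $z$ there are $k$ and $\kappa>0$ such that, for all large $n$ and every power of two $T\in[K,n]$, some network of depth $k$ on $T$ slots satisfies the following.
\begin{enumerate}
\item The root server acts on all slots, its services are at most $n^{o(1)}/T$, and $F_T(\gv)=\sum_ih_i$ for every $\gv$.
\item There are numbers $\theta_t\in[0,C_0]$ with $\tn{\zeta-\theta\bar g}\le C_0(\log z)/z$.
\item For every $m$, we have $\tn{\zeta-P_m\zeta}\le z^{C_0}\omega_m^{1/2}$, where $\omega_m\coloneqq\max\{2^{-m},K^{-\kappa}\}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:gauss} and~\ref{app:network}.
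\end{IEEEproof}

\begin{remark}
A single server turns a standard Gaussian load $g$ into the partial sums $\min\{g,\tau\}$. The standard deviations of their increments add up to $\int\sqrt{\Phi(\tau)(1-\Phi(\tau))}\,d\tau\approx1.61$. Our network instead holds back, at each level, only the part of the first slot that exceeds $z$ standard deviations, and releases it slowly. This happens with a small probability $p$, and the amount held is about $1/z$. That amount has variance of order $p/z^2$, but its covariance with the total load is about $p$. Over order $1/p$ levels, the covariances add up to a constant, while the remaining variance stays of order $1/z^2$.
\end{remark}

\section{Multistage Guessing Decoding}\label{sec:codes}

Fix an integer $r\ge2$ and a large $z$. Let $\beta\coloneqq1/(r+1)$ and $B\coloneqq\lceil n^\beta\rceil$, and let $T$ be the largest power of two not exceeding $n^{\beta/2-\beta^2}$. We use the network of Theorem~\ref{thm:network}, which has $N=n^{o(1)}$ leaves.

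\subsection{One Round}

Let $(U,S)$ be a source of width $w\in[\ell^2,n]$. A \emph{cell} consists of $N$ groups. Each group holds $B$ independent copies of $U$ and a \emph{pad} of $Bw$ independent uniform bits. Let $\mathbf S$ be the side information of the cell. Let $\Sigma_i$ be the sum of $J-\E J$ over group $i$, and let $\sigma^2\coloneqq B\Var J$.

\begin{lemma}[One round]\label{lem:round}
There are linear functions $V_0,V_1,\dots,V_T$ of the cell with the following properties, where $S_t\coloneqq(\mathbf S,V_0,\dots,V_{t-1})$.
\begin{enumerate}
\item The sources $(V_t,S_t)$, $t\in[T]$, have a common width $w'=n^{o(1)}w\sqrt B/T$, which depends on $(U,S)$ only through $w$.
\item The most likely value of the cell given $(\mathbf S,V_0,\dots,V_T)$ is wrong with negligible probability.
\item Up to a negligible term, $\operatorname{length}(V_0)+\sum_{t=1}^TH(V_t|S_t)\le NB\big(H(U|S)+w\big)$.
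\item The truncated density $J_t$ of $(V_t,S_t)$ satisfies $\|J_t-\sigma f_t(\Sigma_1/\sigma,\dots,\Sigma_N/\sigma)\|\le n^{o(1)}w$. If $\sigma=0$, the subtracted term is read as zero.
\end{enumerate}
All bounds are uniform in the source.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:round}.
\end{IEEEproof}

\subsection{Many Rounds}

Start from a source of width $w_0=\ell^2$ with $\Var J\to\Vsf>0$, and call one copy of it a block of level $0$. A block of level $j$ carries sources $(U_\tv,S_\tv)$ of width $w_j$, one for each \emph{stage} $\tv\in[T]^j$. A block of level $j+1$ consists of $N$ groups of $B$ independent blocks of level $j$. For each $\tv$, we apply Lemma~\ref{lem:round} to the copies of $(U_\tv,S_\tv)$ in these groups, with new pads. The results are the stages $(\tv,1),\dots,(\tv,T)$. The same grouping is used for all $\tv$. We perform $r$ rounds, so $w_j=n^{j\beta^2+o(1)}\le n^\beta$.

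Let $J_\tv$ be the truncated density of stage $\tv$, and define
\[
\xi^j_\tv\coloneqq\frac{T^j}{(BN)^{j/2}}\big(J_\tv-\E J_\tv\big),\qquad x^j\coloneqq\avg\xi^j_\tv .
\]

\begin{proposition}[Many rounds]\label{prop:rounds}
There is a constant $C$, depending only on $r$ and $\Vsf$, such that the following holds for large $n$.
\begin{enumerate}
\item We have $|\xi^r_\tv|\le n^{o(1)}$ surely, and $\|x^r\|^2\to\Vsf$.
\item There are numbers $\Theta_\tv\ge0$ with $\tn{\xi^r-\Theta x^r}\le C(\log z)/z$.
\item For every $m$, we have $\tn{\xi^r-P_m\xi^r}\le Cz^{C_0}\omega_m^{4^{-r}}$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:rounds}.
\end{IEEEproof}

\subsection{The Code and Its Decoder}\label{sec:decoder}

Take $B'\coloneqq\lceil n/(BN)^r\rceil=n^{\beta-o(1)}$ blocks of level $r$. Let $\mathbf u$ list all their level-$0$ symbols and all their pads. The \emph{syndrome} of $\mathbf u$ consists of the vectors $V_0$ of all cells in all rounds and, for each $\tv\in[T]^r$, of some random parities of the $B'$ copies of $U_\tv$. It is a linear function of $\mathbf u$. The messages are the vectors $\mathbf u$ with a prescribed syndrome. The level-$0$ symbols are mapped to channel inputs, and the pads are not transmitted.

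The decoder is recursive. The procedure for stage $\tv\in[T]^j$ receives the table $P(U_\tv=\cdot\,|S_\tv)$ of each block of level $j$, and returns all copies of $U_\tv$.
\begin{itemize}
\item If $j=r$, it guesses the $B'$ copies jointly, in decreasing order of probability, until their parities match.
\item If $j<r$, it takes $t=1,\dots,T$ in turn. In each cell it computes the table of $V_t$ given $S_t$, by running through the values of the cell that agree with $V_0,\dots,V_{t-1}$. It then calls the procedure for $(\tv,t)$. At the end it outputs the most likely value of each cell, including the pads.
\end{itemize}
There are polynomially many enumerations, each over at most $n^{2\beta+o(1)}$ bits. The decoder therefore uses at most $2^{n^{3\beta}}$ operations for large $n$. Letting $z$ and $r$ grow slowly gives the main result.

\begin{theorem}[Dispersion]\label{thm:main}
Let $\varepsilon\in(0,1)$ and let $W$ be a DMC with $\Vsf>0$. For all large $n$ there is a code of block-length $n$, error probability at most $\varepsilon$ and size $M$ such that
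\[
\log M\ge n\Csf+\sqrt{n\Vsf}\,\Phi^{-1}(\varepsilon)-o(\sqrt n),
\]
whose encoder uses $O(n^3)$ operations and whose decoder uses $2^{n^{o(1)}}$ operations on every received word.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{Discussion}

By~\eqref{eq:normal}, neither term in Theorem~\ref{thm:main} can be improved by any code or decoder. On an additive channel with noise law $P_Z$, the dispersion is the variance of $\log P_Z(Z)$. Noise guessing for a random code at capacity takes $2^{nH(P_Z)+o(n)}$ guesses on average~\cite{mcy}. Theorem~\ref{thm:main} obtains the optimal second-order rate with fewer than $2^{n^\delta}$ operations, for every fixed $\delta>0$ and all large $n$.

The result is asymptotic. The depth of the network is about $e^{z^2/2}$, so the block-lengths needed are far beyond practice. The linear maps are shown to exist by random selection, and both the code and the decoder depend on the channel.

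\section{Conclusion}\label{sec:conc}

The optimal second-order coding rate of a DMC can be attained with decoding complexity $2^{n^{o(1)}}$. The reason is that the information density can be split by linear maps into many parts that fluctuate almost in unison, so that decoding in stages costs nothing to second order. It remains open whether polynomial time suffices, and whether the same complexity is possible with a universal decoding metric.

\appendices

\section{Standard Tools}\label{app:tools}

The first three facts are classical; see~\cite{blm} for the inequalities of Bernstein, Borell and Poincar\'e.

\emph{Bernstein's inequality.} If $\Sigma$ is a sum of independent centred variables bounded by $b$, then $\Pbb(\Sigma>\|\Sigma\|\sqrt{2y}+2by/3)\le e^{-y}$.

\emph{Gaussian processes.} Let $\nu$ be a centred Gaussian process on an interval of length at most one. If $\|\nu(\tau)-\nu(\tau')\|^2\le v|\tau-\tau'|$, then by Kolmogorov's criterion $\nu$ has a version whose $\frac25$-H\"older seminorm has $j$-th moment $O_j(v^{j/2})$. If also $\|\nu(\tau)\|^2\le v'$ for all $\tau$, then $\Pbb(\sup\nu>\E\sup\nu+y)\le e^{-y^2/(2v')}$ for $y\ge0$, by Borell's inequality.

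\emph{Lipschitz functions.} Let $\psi$ be $1$-Lipschitz on Euclidean $\R^N$ and centred under the standard Gaussian law. Let $(g_i,g_i')$ be independent pairs of standard Gaussians with correlation $\rho$. Then $\|\psi(\gv)\|\le1$ by Poincar\'e's inequality. The Hermite expansion and $1-\rho^j\le j(1-\rho)$ give $\|\psi(\gv)-\psi(\gv')\|^2\le2(1-\rho)$. Hence, for $s,s'\ge0$,
\begin{equation}\label{eq:contract}
\|s\psi(\gv)-s'\psi(\gv')\|^2\le(s-s')^2+2ss'(1-\rho)=\|sg_1-s'g_1'\|^2 .
\end{equation}

\emph{Zhai's theorem}~\cite[Theorem~1.1]{zhai}. Let $\mathcal W_2$ be the least root mean square distance over all couplings. Let $Y_1,\dots,Y_B\in\R^d$ be independent, identically distributed and centred, with norm at most $b$. If $G$ is centred Gaussian with the covariance of $Y_1$, then
\begin{equation}\label{eq:zhai}
\mathcal W_2\Big(B^{-1/2}\textstyle\sum_iY_i,\;G\Big)\le5\sqrt d\,b\,(1+\ln B)/\sqrt B .
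\end{equation}

\section{Proof of Lemma~\ref{lem:hash}}\label{app:hash}

\begin{IEEEproof}
Outside the range $a<t\le b$, the vectors $V_{\le t}$ and $U_{\le t}$ determine each other, so the partial sums agree. Fix $t$ in this range. Write $c(s,t)\coloneqq c_{s+1}+\dots+c_t$, and let $\Psi_t$ be the minimum in~\eqref{eq:minplus}.

Fix the source. A candidate for $U_{\le t}$ can give the same $V_{\le t}$ only if it agrees with $U$ up to slot $a$. If it first differs in slot $s+1$, where $a\le s<t$, it does so with probability $2^{-c(s,t)}$ over the parities. The candidates that agree up to slot $s$ have total conditional probability $2^{-F_s}$. The mean of $P(V_{\le t}|S)$ over the parities is thus at most $(T+1)2^{-\Psi_t}$. By Markov's inequality, $\imath(V_{\le t}|S)\ge\Psi_t-\ell^2$ except with probability $(T+1)2^{-\ell^2}$.

For the other direction, $U_{\le s}$ determines $V_{\le s}$, so
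\[
\imath(V_{\le t}|S)\le F_s+\imath(V_{s+1},\dots,V_t\,|\,S,U_{\le s}).
\]
By~\eqref{eq:count}, the last term exceeds $c(s,t)+\ell^2$ with probability at most $2^{-\ell^2}$. A union bound over $s$ and $t$ completes the proof.
\end{IEEEproof}

\section{A Gaussian Queue}\label{app:gauss}

This appendix treats the limit of large arity and many slots. It does not involve $n$.

Let $\tau_0\coloneqq1/10$. A \emph{state} is a triple $(A,\xi,A')$ of a number, a function on $[0,\tau_0]$ and another number. It stands for a first slot, a long stretch of small slots and a last slot, with means subtracted. A \emph{service} is a pair $(c_0,c)$ of a non-negative number and a non-negative function. The backlog is
\[
Q(\tau)\coloneqq\max\Big\{A-c_0+\int_0^\tau(\xi-c),\ \max_{0\le s\le\tau}\int_s^\tau(\xi-c)\Big\},
\]
and the output is $\big(A-Q(0),\,\xi-Q',\,A'+Q(\tau_0)\big)$. A \emph{step} applies this map to a centred Gaussian state, and replaces the output by the centred Gaussian state with the same covariance. The total $x\coloneqq A+\int\xi+A'$ keeps its law.

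\begin{lemma}\label{lem:gauss}
There is an absolute constant $\gamma>0$ such that, for every large $z$, finitely many steps turn $(x,0,0)$, with $x$ standard Gaussian, into a state with
\[
\|A-\theta_0x\|\le1/z,\qquad\|A'-\theta_1x\|\le1/z,\qquad\|\xi(\tau)-\theta(\tau)x\|\le1/z .
\]
Here $\theta_0,\theta_1\ge\gamma$, $\theta_0+\theta_1\le1-\gamma$ and $0\le\theta(\tau)\le1$. All services used are $\frac12$-H\"older, and all states satisfy $\|\xi(\tau)-\xi(\tau')\|\le|\tau-\tau'|^{1/2}$.
\end{lemma}

The proof uses an absolute constant $C_1$, then a small constant $\lambda_0$, then a large $z$, chosen in that order.

\subsection{Choose the Services}

Write the current state as $A=\theta_0x+\nu_0/z$ and $\xi=\theta x+\nu/z$, where the \emph{noise} $(\nu_0,\nu)$ is independent of $x$. Use the service
\[
c_0\coloneqq z\theta_0,\qquad c\coloneqq z\theta+1/z .
\]
Put $u\coloneqq z(x-z)$, $g\coloneqq u\theta+\nu-1$ and $q\coloneqq zQ$. Then
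\begin{equation}\label{eq:q}
q(\tau)=\max\Big\{u\theta_0+\nu_0+\int_0^\tau g,\ \max_{0\le s\le\tau}\int_s^\tau g\Big\}.
\end{equation}
Almost everywhere, $q'$ equals $d(\tau)\coloneqq g(\tau)\1\{q(\tau)>0\}$. We use this version for $\tau>0$, and extend the states to $\tau=0$ by continuity.

The variable $u$ has density $p\,e^{-u-u^2/(2z^2)}$, where $p\coloneqq e^{-z^2/2}/(z\sqrt{2\pi})$. Write $\mu[\cdot]\coloneqq p^{-1}\E[\cdot]$. Let $\lambda$ be $p$ times the number of steps made so far. We prove by induction that, while $\lambda\le\lambda_0$,
\begin{gather}
\theta(\tau)\in[0.8\lambda,1.2\lambda],\qquad1-\theta_0\in[0.8\lambda,1.2\lambda],\label{eq:I1}\\
\|\nu(\tau)\|^2\le1.2\lambda,\qquad\|\nu_0\|^2\le3\lambda,\label{eq:I2}\\
\|\Delta\nu\|^2\le C_1\lambda\delta,\qquad|\Delta\theta|\le C_1\lambda\delta^{1/2}.\label{eq:I3}
\end{gather}
Here $\Delta$ is the increment between any two times $0<\tau<\tau'$, and $\delta\coloneqq\tau'-\tau$.

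One step subtracts $p\,\mu[(1+u/z^2)d(\tau)]$ from $\theta(\tau)$, and $p\,\mu[(1+u/z^2)q(0)]$ from $\theta_0$. The new noise has the covariance of $(\nu_0-q(0),\,\nu-d)$ after projection orthogonally to $1$ and $x$. The projection can only decrease the norms in~\eqref{eq:I2} and~\eqref{eq:I3}.

At $\lambda=0$ we have $q(\tau)=[u-\tau]_+$, and the estimates below are immediate with $Y=0$. We therefore assume $\lambda>0$.

\subsection{Show That Congestion Is Rare}

Let $R$ be the sum of $|\nu_0|$, $\sup|\nu|$ and the $\frac25$-H\"older seminorm of $\nu$. By~\eqref{eq:I2} and~\eqref{eq:I3}, $\|R\|_j=O_{j,C_1}(\sqrt\lambda)$ for every $j$. Let
\[
Y\coloneqq\max\Big\{2|\nu_0|,\ \frac{[\sup\nu-1]_+}{0.8\lambda}\Big\}.
\]
We have $\theta_0\ge1/2$ for small $\lambda_0$. So if $u\le-Y$, then $u\theta_0+\nu_0\le0$ and $g\le0$, and $q$ vanishes identically.

For small $\lambda_0$ we also have $\E\sup\nu\le0.01$. Borell's inequality and $(a+b)^2\ge4ab$ give, for $y\ge0$,
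\[
\Pbb(\sup\nu>1+0.8\lambda y)\le\exp\Big(-\frac{(0.99+0.8\lambda y)^2}{2.4\lambda}\Big)\le e^{-1.32y}.
\]
Thus $\E e^{1.3Y}$ is at most an absolute constant. Moreover, $\int_{-Y-1}^\infty(2+|u|)^3e^{-u}\,du=O(e^{1.1Y})$, and $1.1\cdot\frac87<1.3$. By H\"older's inequality, every function $Z\ge0$ of the noise satisfies
\begin{equation}\label{eq:rare}
\E\Big[Z\int_{-Y-1}^\infty(2+|u|)^3e^{-u}\,du\Big]\le C_2\|Z\|_8,
\end{equation}
with $C_2$ absolute.

\subsection{Verify the First Two Bounds}

On the event $R\le\lambda^{1/4}$, we have $Y\le2\lambda^{1/4}$. If in addition $|u|\le\lambda^{-1/4}$, then uniformly in $\tau$,
\[
g=-1+O(\lambda^{1/4}),\qquad q(\tau)=[u-\tau+O(\lambda^{1/4})]_+ .
\]
The four integrands below are $O\big((1+R)^2(2+|u|)^2\big)$ and vanish for $u\le-Y$. By~\eqref{eq:rare}, the contributions of $R>\lambda^{1/4}$ and of $|u|>\lambda^{-1/4}$ tend to zero with $\lambda$. Therefore, as $\lambda_0\to0$ and $z\to\infty$, uniformly in $\tau$ and $\lambda$,
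\begin{align*}
-\mu[(1+u/z^2)d(\tau)]&\to e^{-\tau},&\mu[(1+u/z^2)q(0)]&\to1,\\
\mu[d(\tau)^2-2\nu(\tau)d(\tau)]&\to e^{-\tau},&\mu[q(0)^2-2\nu_0q(0)]&\to2 .
\end{align*}
Since $0.9<e^{-\tau}\le1$, the step preserves~\eqref{eq:I1} and~\eqref{eq:I2}, with $\lambda+p$ in place of $\lambda$.

\subsection{Verify the Regularity}

We claim that, for an absolute constant $C_3$ and small $\lambda_0$,
\begin{equation}\label{eq:dd}
\mu[(\Delta d)^2]\le C_3\delta .
\end{equation}
Let $\mathcal D$ be the event that exactly one of $q(\tau)$ and $q(\tau')$ is positive, and let $G\coloneqq|g(\tau)|$. Then
\[
|\Delta d|\le|\Delta g|\,\1\{u>-Y\}+G\,\1_{\mathcal D}.
\]
By~\eqref{eq:I3} and~\eqref{eq:rare}, the square of the first term has $\mu$-mean $O_{C_1}(\lambda\delta)$.

For the second term, fix the noise and restrict $u$ to $[i,i+1]$, where $i$ is an integer. There, $L\coloneqq R+C_1\lambda(|i|+1)$ bounds the $\frac25$-H\"older seminorm of $g$, and $\Gamma\coloneqq1+R+1.2\lambda(|i|+1)$ bounds $|g|$. We split $\int_i^{i+1}G^2\1_{\mathcal D}\,du$ into two cases.

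Case 1: $G\le L\delta^{2/5}$. Since $g(\tau)$ has slope at least $0.8\lambda$ in $u$, these $u$ have measure at most $2.5L\delta^{2/5}/\lambda$. They contribute at most $2.5L^3\delta/\lambda$.

Case 2: $\rho\coloneqq(G/L)^{5/2}>\delta$. At distance less than $\rho$ from $\tau$, the function $g$ has constant sign and $|g|\le2G$. A positive sign would make both $q(\tau)$ and $q(\tau')$ positive. So on $\mathcal D$ the sign is negative, $q(\tau')=[q(\tau)+\int_\tau^{\tau'}g]_+$, and
\[
0<q(\tau)\le2G\delta .
\]
The maximum in~\eqref{eq:q} is then attained by the first term or at some $s\le\tau-\rho$. Now $q(\tau)$ is a maximum of non-decreasing affine functions of $u$. Wherever it is differentiable in $u$, it follows that $\partial_uq(\tau)\ge\min\{1/2,\,0.8\lambda\rho\}$. Hence
\[
G^2\le\Big(2G^2+\frac{1.25L^{5/2}}{\lambda G^{1/2}}\Big)\partial_uq(\tau)
\le\Big(2\Gamma^2+\frac{1.25L^{5/2}}{\lambda}\sqrt{\frac{2\delta}{q(\tau)}}\,\Big)\partial_uq(\tau).
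\]
Taking $q(\tau)\in(0,2\Gamma\delta]$ as the variable of integration, this case contributes at most $(4\Gamma^3+5L^{5/2}\Gamma^{1/2}/\lambda)\delta$.

Multiply these bounds by $e^{-i}$, sum over $i>-Y-1$, and apply~\eqref{eq:rare}. The term with $\Gamma^3$ gives an absolute constant times $\delta$. The terms with $L$ give $O_{C_1}(\lambda^{1/4}\delta)$, since $R$ is of order $\sqrt\lambda$ in every moment. This proves~\eqref{eq:dd}.

By~\eqref{eq:rare}, we also have $\mu[(\Delta\nu)^2\1\{u>-Y\}]\le\delta$ for small $\lambda_0$. The Cauchy--Schwarz inequality now shows that the step increases $\|\Delta\nu\|^2$ by at most $p(C_3+2\sqrt{C_3})\delta$, and $|\Delta\theta|$ by at most $p\sqrt{C_2C_3\delta}$. So~\eqref{eq:I3} is preserved with $C_1\coloneqq C_3+2\sqrt{C_3}+\sqrt{C_2C_3}$.

\subsection{Conclude}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gauss}]
Make $\lfloor\lambda_0/p\rfloor$ steps, so that $\lambda_0/2\le\lambda\le\lambda_0$. The coefficient of $x$ in $A'$ is $\theta_1=1-\theta_0-\int\theta\ge0.68\lambda$, and $\theta_0+\theta_1\le1-0.08\lambda$. The rest of $A'$ is $-(\nu_0+\int\nu)/z$. The claims follow from~\eqref{eq:I1}--\eqref{eq:I3}, with $\gamma=0.04\lambda_0$.
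\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:network}}\label{app:network}

\subsection{Build an Ideal Network}

Take a complete binary tree of depth $D\coloneqq\lceil(4/\gamma)\ln z\rceil$. It organises the time axis, and is unrelated to the $K$-ary tree of the network. Attach a standard Gaussian $A_{\rm root}=x$ to its root.

Visit the inner vertices, parents before children. At $v$, apply the steps of Lemma~\ref{lem:gauss}, scaled by $a_v\coloneqq\|A_v\|$, to $(A_v,0,0)$. This gives a function $a_v\xi_v$ and two numbers, which we attach to the left and right children. Everything else is carried along, and each step replaces the whole collection by a Gaussian one with the same covariance. We keep writing $A_v$ for the total of all that came from it. Distances established earlier are then preserved.

For large $z$, each child $v'$ of $v$ satisfies
\[
a_{v'}\ge\gamma a_v/2,\qquad\|A_{v'}/a_{v'}-A_v/a_v\|\le2/(\gamma z),
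\]
and the two values of $a_{v'}$ add up to at most $(1-\gamma/2)a_v$. Consequently,
\[
\sum_va_v\le\frac2\gamma,\qquad\sum_{v\text{ terminal}}a_v\le z^{-2},\qquad a_v\ge z^{-O(1)},\qquad\Big\|\frac{A_v}{a_v}-x\Big\|=O\Big(\frac{\log z}z\Big).
\]
In this subsection all implied constants are absolute.

Partition $[0,1]$ into intervals $I_v$ with dyadic endpoints and $|I_v|\ge\gamma a_v/4$. Place $I_v$ after the intervals of the left subtree of $v$ and before those of its right subtree. For inner $v$, move $a_v\xi_v$ to $I_v$ by an affine change of time that preserves its integral.

One last step treats the terminal vertices. Let $\chi(s)\coloneqq\frac1{1-s}-\frac1s$ on $(0,1)$. Replace $A_v$ by the derivative of $\min\{A_v,a_v\chi(s)\}$, moved to $I_v$ in the same way. After centring and division by $a_v$, this derivative is
\[
Z_s=\chi'(s)\big(\Phi(\chi(s))-\1\{A_v/a_v\le\chi(s)\}\big).
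\]
Both $\chi'$ and $|\chi''|$ are bounded by polynomials in $|\chi|$, so $\|Z_s\|=O(1)$. For $\frac12\le s<s'$,
\[
\|Z_s-Z_{s'}\|^2\le2(s'-s)^2\chi''(s')^2\big(1-\Phi(\chi(s'))\big)+2\int_s^{s'}\chi'^3\,\Phi'(\chi)=O(s'-s).
\]
By symmetry, the bound $O(|s'-s|)$ holds on all of $(0,1)$.

Let $\zeta^*$ be the resulting centred process on $[0,1]$. Its integral is $x$. On inner intervals it is within $O((\log z)/z)$ of a bounded non-negative multiple of $x$. The terminal intervals contribute $\sum O(a_v^2/|I_v|)=O(z^{-2})$ to $\int\|\zeta^*\|^2$, and we take the multiple to be zero there. Finally, $\zeta^*$ is bounded in $L^2$, and on each of $z^{O(1)}$ intervals it is $\frac12$-H\"older in $L^2$ with constant $z^{O(1)}$. With the obvious meaning of the notation on $[0,1]$,
\begin{equation}\label{eq:ideal}
\tn{\zeta^*-\theta x}=O\big((\log z)/z\big),\qquad\tn{\zeta^*-P_m\zeta^*}\le z^{O(1)}2^{-m/2},
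\end{equation}
for a function $\theta$ with $0\le\theta\le O(1)$.

\subsection{Build the Finite Network}

Let $k$ be the number of steps above, including the last, and give each step one level of the network. Identify slot $t$ with $((t-1)/T,t/T]$. For large $n$, every $I_v$ is a union of slots. The number attached to $v$ is stored in the first slot of the subtree of $v$. All means below are taken for standard Gaussian $\gv$.

Suppose step $s$ belongs to the inner vertex $v$. Its server acts from the first slot of the subtree of $v$ to the last slot of $I_v$. In that first slot, and in each slot of $I_v$, the service is the mean input plus $K^{s/2}$ times the ideal service in the slot. In between, both input and service are zero. The final backlog goes to the first slot of the right subtree, as required. By induction, the flow in any slot of an inner interval is surely $O_z(K^s/T)$ at level $s$.

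The root server acts on all slots. On inner intervals its service equals this sure bound. A terminal interval $I_v$ receives a single load $A\in[0,2\ell N]$, in its first slot. At relative position $s\in[0,1]$ in $I_v$, let the accumulated service be $\E A+\sqrt N\,a_v\chi(s)$, clipped to $[0,2\ell N]$. The backlog is then zero at the end of every interval. Clipping changes the output only by deterministic amounts. Since $\chi'=O(1+\chi^2)$, all services of the root are at most $n^{o(1)}/T$. This proves item~1.

\subsection{Compare the Two}

Represent a flow in $L^2[0,1]\oplus\R^{2^D}$. The stored numbers give the last $2^D$ coordinates, and the other slots give the step function with values $Tf_t$. After the root server, only the step function remains.

Let $X_s$ be the ideal Gaussian input of step $s$, and $Y_s$ its centred output. Let $\tilde X_s$ and $\tilde Y_s$ be the centred input and output of a node of level $s$, divided by $K^{s/2}$. Let $Y_0$ be the initial ideal state and $\tilde Y_0$ the centred flow of a leaf.

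For each $j$, the $L^j$ norms of all these objects, over both randomness and time, are bounded uniformly in $n$. Normalised sums preserve this property, by the Marcinkiewicz--Zygmund inequality. So do the servers, whose output rate is at each time either the input rate or the service rate. For the last step, subtract the output for the load $0$; the output for a load $y$ is then bounded by $O_z(1+y^2)$.

Call an error \emph{small} if it is $O(K^{-c})$ for some $c>0$ depending on $z$. We show by induction that $\mathcal W_2(\tilde Y_s,Y_s)$ is small. For $s=0$, the only error comes from clipping at $\pm\ell$, and it is negligible.

\emph{Sums.} Taking normalised sums of independent centred copies does not increase $\mathcal W_2$. So $\tilde X_s$ is within a small error of the normalised sum of $K$ copies of $Y_{s-1}$. Apply $P_m$ to $Y_{s-1}$, with $2^m$ of order $K^{1/4}$, then truncate at norm $K^{1/8}$ and centre. By the H\"older and moment bounds, this changes $Y_{s-1}$ by a small error. It changes the Gaussian with the same covariance by no more, since the two Gaussians can be coupled with the same joint covariance. Now~\eqref{eq:zhai} shows that $\mathcal W_2(\tilde X_s,X_s)$ is small.

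\emph{Servers.} With $y=Q_{t-1}+f_t-c_t$, the backlog is $[y]_+$ and the output is $c_t-[-y]_+$. Summing the identity
\[
\big|[y]_+-[y']_+\big|+\big|[-y]_+-[-y']_+\big|=|y-y'|
\]
over slots shows that the output is a $2$-Lipschitz function of the input and the service in $L^1$. Refining the slots gives the same for the ideal servers, and the last step is $1$-Lipschitz in $L^1$. The inequality $\|Z\|_2\le\|Z\|_1^{1/3}\|Z\|_4^{2/3}$ then turns a small input error into a small output error.

A finite server is the ideal server with its service and output averaged over slots. By the H\"older bounds, each averaging costs $O_z(T^{-1/2})$, which is small since $T\ge K$. This completes the induction.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:network}]
Item~1 was shown above. The field $\zeta=\tilde Y_k$ can be coupled with $\zeta^*=Y_k$ up to a small error. By item~1, $\|\avg\zeta_t-\bar g\|$ is negligible, while $\int\zeta^*=x$. Items~2 and~3 follow from~\eqref{eq:ideal}, with $\theta$ averaged over slots.
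\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

\begin{IEEEproof}
We choose all parities at random, and ignore events of negligible probability until the end. Let $\eta\coloneqq B(w+\E J)$, and note that $\sigma\le w\sqrt B$. Group $i$, with its pad, has density $\imath_i=\eta+\Sigma_i$. By Bernstein's inequality, $|\Sigma_i|\le\ell\sigma+\ell^2w$.

Let $V_0$ consist of $m\coloneqq\lfloor\eta-\ell\sigma-2\ell^2w\rfloor$ random parities of each group. The pad makes $m$ positive. Averaged over the choice of parities, the conditional probability of their observed value is at most $2^{-\imath_i}+2^{-m}$. By Jensen's inequality, the mean of the non-negative quantity $Nm-H(V_0|\mathbf S)$ is at most
\[
N\,\E\log\big(1+2^{m-\imath_1}\big).
\]
This is negligible: the logarithm never exceeds $m+1$, and $\imath_1\ge m+\ell^2$ except with negligible probability. The chain rule now gives item~3, whatever functions $V_1,\dots,V_T$ are chosen.

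By Lemma~\ref{lem:hash} with one slot, the parities of each group have density within $\ell^2$ of $m$. Given $\mathbf S$ and $V_0$, the groups remain independent, and group $i$ has density
\[
\sigma h_i+O(\ell^2w),
\]
where $h_i$ is $\ell+\Sigma_i/\sigma$ clipped to $[0,2\ell]$.

Place group $i$ in the first slot of leaf $i$. At each node of the network, concatenate the sequences of the children and apply Lemma~\ref{lem:hash}. Use the services multiplied by $\sigma$, with their partial sums rounded down. By~\eqref{eq:minplus}, the error in the partial sums at a node is at most the sum of the errors at its children, plus $\ell^2+1$. The output $V_1,\dots,V_T$ of the root therefore satisfies
\begin{equation}\label{eq:realise}
\big|\imath(V_1,\dots,V_t|\mathbf S,V_0)-\sigma F_t\big|\le E\quad\text{for all }t,
\end{equation}
for some $E=n^{o(1)}w$. We take $E$ large enough that the density of the cell given $(\mathbf S,V_0)$ is also within $E$ of $\sigma\sum_ih_i=\sigma F_T$.

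The density of the cell given $(\mathbf S,V_0,\dots,V_T)$ is thus at most $2E$. Append $\lceil2E\rceil+\ell^2$ random parities of the cell to $V_T$. Item~2 follows from~\eqref{eq:guess}. The bound~\eqref{eq:realise} remains true, because the density of $(V_1,\dots,V_T)$ can only increase and cannot exceed that of the cell.

Each $V_t$ has at most $n^{o(1)}(\sigma/T+w)$ bits. Filling with zeros gives item~1, with $w'$ chosen so that also $\sigma f_t\le w'$. By~\eqref{eq:realise}, $|J_t-\sigma f_t|\le2E$, and on the exceptional event this difference is at most $2w'$. This gives item~4.

Finally, the failure probabilities and $Nm-H(V_0|\mathbf S)$ have a sum with negligible mean. We fix parities for which that sum is negligible.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:rounds}}\label{app:rounds}

\begin{IEEEproof}
We prove the three items for each $j\le r$ by induction, with $4^{-j}$ in place of $4^{-r}$. Constants depend only on $r$ and $\Vsf$. The case $j=0$ is trivial. The bound $|\xi^j_\tv|\le n^{o(1)}$ follows from item~1 of Lemma~\ref{lem:round}. Write $e$ for any bound of the form $n^{o(1)}T/\sqrt B=n^{-\beta^2+o(1)}$.

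Let $s_\tv\coloneqq\|\xi^j_\tv\|$. Let $G_\tv\in\R^N$ list the sums of $\xi^j_\tv/\sqrt B$ over the $N$ groups. By item~4 of Lemma~\ref{lem:round}, $\xi^{j+1}_{\tv,t}$ is within $e$ in $L^2$ of the centred version of $s_\tv\zeta_t(G_\tv/s_\tv)$.

Fix two stages $\tv,\tv'$. By~\eqref{eq:zhai} in dimension two, $(G_\tv,G_{\tv'})$ can be coupled with a Gaussian pair $(s_\tv\gv,s_{\tv'}\gv')$ of the same covariance, with error $n^{o(1)}/\sqrt B$ in each coordinate. As $\zeta_t$ is $2T/\sqrt N$-Lipschitz in each coordinate,
\begin{equation}\label{eq:couple}
\|\xi^{j+1}_{\tv,t}-s_\tv\zeta_t(\gv)\|\le e,\qquad\|\xi^{j+1}_{\tv',t}-s_{\tv'}\zeta_t(\gv')\|\le e\qquad\text{for all }t .
\end{equation}

For a centred variable $Z$ on a block of level $j$, let $\hat Z$ be the sum of its $BN$ copies divided by $\sqrt{BN}$. The map $Z\mapsto\hat Z$ is a linear isometry. In the coupling, $\|s_\tv\bar g-\hat\xi^j_\tv\|\le e$. Averaging~\eqref{eq:couple} over $t$ and then over $\tv$ gives $\|x^{j+1}-\hat x^j\|\le e$. This proves item~1.

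Set $\Theta_{\tv,t}\coloneqq\Theta_\tv\theta_t$. By~\eqref{eq:couple} and item~2 of Theorem~\ref{thm:network},
\[
\tn{\xi^{j+1}-\Theta x^{j+1}}\le C_0\frac{\log z}z\tn{\xi^j}+C_0\tn{\xi^j-\Theta x^j}+e .
\]
Since $\Theta_\tv\le C_0^j$, the induction hypothesis gives $\tn{\xi^j}=O(1)$. This proves item~2.

For item~3, choose a cube of order $m$ uniformly, and two independent uniform indices in it. Let $D_m(\xi)$ be the root mean square distance between the values of $\xi$ at these indices. Then $D_m(\xi)=\sqrt2\,\tn{\xi-P_m\xi}$.

Let the indices be $(\tv,t)$ and $(\tv',t')$, and let $m'\le m$. Then $(P_{m'}\zeta)_t=(P_{m'}\zeta)_{t'}$. This function is $2^{m'}$ times a difference of two centred functions of the form $F_s/\sqrt N$, each $1$-Lipschitz in the Euclidean norm. By~\eqref{eq:contract},
\[
\big\|s_\tv(P_{m'}\zeta)_t(\gv)-s_{\tv'}(P_{m'}\zeta)_{t'}(\gv')\big\|\le2^{m'+1}\|\xi^j_\tv-\xi^j_{\tv'}\| .
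\]
Together with~\eqref{eq:couple} and item~3 of Theorem~\ref{thm:network}, this gives
\[
D_m(\xi^{j+1})\le2\tn{\xi^j}\,z^{C_0}\omega_{m'}^{1/2}+2^{m'+1}D_m(\xi^j)+e .
\]
Let $\alpha\coloneqq4^{-j}$ and $m'\coloneqq\lfloor\frac\alpha2\log(1/\omega_m)\rfloor$. Then $m'\le m$, $\omega_{m'}\le2\omega_m^{\alpha/2}$ and $2^{m'}\le\omega_m^{-\alpha/2}$. Also $e\le\omega_m$ for large $n$. Hence $D_m(\xi^{j+1})=O(z^{C_0}\omega_m^{\alpha/4})$, as required.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Choose the Initial Source}

Fix $r$ and $z$, and a capacity-achieving input law $P$ with $\Var i(X;Y)=\Vsf$. Let $U$ be uniform on $\F_2^{\ell^2}$. Choose a map $\phi$ into the support of $P$ such that $X=\phi(U)$ has each probability within $2^{-\ell^2}$ of $P$.

The code has $n'\coloneqq B'(BN)^r$ symbols of level $0$, and $0\le n'-n\le n^{1-\beta+o(1)}$. Mark each symbol independently with probability $(n-n^{1/2-\beta/4})/n'$, and transmit $\phi(U)$ only for marked symbols. The number of marks has variance at most $n^{1-\beta+o(1)}$. By Chebyshev's inequality, it exceeds $n$ with probability $o(1)$. We count this event as an error.

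Let $S$ consist of the mark and, for a marked symbol, the channel output. Then $\imath(U|S)=\ell^2-\1\{\text{marked}\}\,i(X;Y)$. Hence $\Var J\to\Vsf$, and
\begin{equation}\label{eq:first}
n'\big(\ell^2-H(U|S)\big)=n\Csf-o(\sqrt n).
\end{equation}

\subsection{Control All Stages at Once}

Write $\xi\coloneqq\xi^r$ and $x\coloneqq x^r$. We may take $\Theta_\tv x$ to be the projection of $\xi_\tv$ on the ray spanned by $x$. Let $\nu_\tv\coloneqq\xi_\tv-\Theta_\tv x$. The map $\xi_\tv\mapsto\nu_\tv$ is $1$-Lipschitz in $L^2$, so it does not increase $D_m$. By Proposition~\ref{prop:rounds},
\[
|\nu_\tv|\le n^{o(1)},\qquad\tn\nu\le C\frac{\log z}z,\qquad\tn{\nu-P_m\nu}\le Cz^{C_0}\omega_m^{4^{-r}} .
\]
Since $\avg\xi_\tv=x$, we also have $\avg\Theta_\tv=1+O((\log z)/z)$. Here and below, implied constants do not depend on $z$.

Decompose $\nu=\sum_{m=0}^{\log T}d^m$, where $d^0\coloneqq P_0\nu$ and $d^m\coloneqq P_m\nu-P_{m-1}\nu$. The field $d^m$ contains at most $2^{rm}$ distinct variables. A bar will denote the sum over the $B'$ blocks, divided by $\sqrt{B'}$. Put $y_m\coloneqq(r+1)m+\ln z$, so that $\sum_m2^{rm}e^{-y_m}\le2/z$. By Bernstein's inequality, with probability at least $1-2/z$ we have, for all $\tv$,
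\begin{equation}\label{eq:chain}
\bar\nu_\tv\le b_\tv\coloneqq\sum_m\sqrt{2y_m}\,\|d^m_\tv\|+n^{o(1)}/\sqrt{B'} .
\end{equation}
Use $\tn{d^m}\le\tn\nu$ for $m$ up to a large constant multiple of $\log z$, and $\tn{d^m}\le\tn{\nu-P_{m-1}\nu}$ beyond it. The part $K^{-\kappa}$ of $\omega_m$ contributes $o(1)$, since there are at most $\ell$ terms. We obtain
\[
\avg b_\tv\le O\big((\log z)^{5/2}/z\big)+o(1).
\]

Let $a\coloneqq-\sqrt\Vsf\,\Phi^{-1}(\varepsilon-3/z)$. Since $|x|\le n^{o(1)}$ and $B'=n^{\beta-o(1)}$, the central limit theorem gives $\Pbb(\bar x>a)\to\varepsilon-3/z$. So, with probability at least $1-\varepsilon+1/z-o(1)$, both $\bar x\le a$ and~\eqref{eq:chain} hold. On this event, since $\Theta_\tv\ge0$, the $B'$ copies of each $J_\tv$ add up to at most
\[
L_\tv\coloneqq B'\,\E J_\tv+\frac{\sqrt{n'}}{T^r}\big(\Theta_\tv a+b_\tv\big).
\]
In particular, $L_\tv\ge0$.

\subsection{Conclude}

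\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Give stage $\tv$ exactly $\lceil L_\tv\rceil+\ell^2$ random parities. Let $\mathbf u$ be uniform, and reveal its syndrome to the decoder of Section~\ref{sec:decoder}. Until its first mistake, the decoder's tables are the true conditional probabilities. By~\eqref{eq:count}, \eqref{eq:guess} and item~2 of Lemma~\ref{lem:round}, the probability that it errs on the event above is negligible. The total error probability is therefore below $\varepsilon$ for large $n$.

We can thus fix the parities, the syndrome and a pattern of at most $n$ marks for which the conditional error probability is below $\varepsilon$. Spare channel uses are ignored. Given these choices, $\mathbf u$ is uniform on a coset, whose elements are the messages.

Let $\Pi$ be the number of pad bits. The vector $\mathbf u$ has $n'\ell^2+\Pi=n^{1+o(1)}$ bits, so a generator matrix encodes in $O(n^3)$ operations. Sum item~3 of Lemma~\ref{lem:round} over all cells and rounds, and use $\E J_\tv\le H(U_\tv|S_\tv)$. The syndrome has length at most
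\[
n'H(U|S)+\Pi+\sqrt{n'}\,\big(a\avg\Theta_\tv+\avg b_\tv\big)+T^r(\ell^2+1)+o(1).
\]
As $T^r\le n^{(1-\beta)/2}$, equation~\eqref{eq:first} gives
\[
\log M\ge n\Csf+\sqrt{n\Vsf}\,\Phi^{-1}(\varepsilon)-\Big(O\big((\log z)^{5/2}/z\big)+o(1)\Big)\sqrt n .
\]

For each $r$, choose $z$ so that the last term is at most $\sqrt n/r$ in magnitude for all large $n$. The decoder then uses at most $2^{n^{3/(r+1)}}$ operations. Letting $r$ tend to infinity sufficiently slowly with $n$ proves the theorem.
\end{IEEEproof}

\end{document}
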